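\documentclass[journal,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Csum}{\mathrm{C}_n}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Permutation Capacity with \\ Many Senders and Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noisy permutation channel passes $n$ letters through a memoryless channel and then shuffles them. We prove a capacity formula that is uniform in the channel. For every channel with $q$ inputs, any number of outputs, and any pattern of zeros, the logarithm of the optimal code size is given, to within $O(q\log\log n)$, by an explicit ratio of three $q\times q$ determinants maximized over the input composition. The implied constant is absolute, so the channel may grow with $n$. We use the formula to find the capacity region of the permutation adder multiple-access channel with a growing number of senders. It is a simplex, whose size is set by the canonical correlations of the noise. When an arbitrary function replaces the adder and the noise is well conditioned, the region is the polymatroid of a graph. Finally, we determine the leading constant in the number of bits stored by very short DNA molecules under deletions and an arbitrary positive, invertible substitution matrix. This gives a noisy form of the Shomorony--Heckel scaling law with a matching converse.
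\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{noisy permutation channel} \cite{Makur} consists of a discrete memoryless channel (DMC) followed by a uniformly random reordering of its $n$ outputs. Only the output histogram carries information, so a fixed DMC supports polynomially many messages. Lu and Makur \cite{LM} extended the model to networks through the \emph{permutation adder multiple-access channel} (PAMAC). They showed that, with $d$ senders, $p$-ary inputs, and a strictly positive invertible DMC, its capacity region is the simplex of sum-rate $d(p-1)/2$ in units of $\log n$.

These results hold the channel fixed as $n\to\infty$. In the motivating applications it is not fixed. The alphabet of an adder grows with the number of senders, and the alphabet of a DNA storage system, whose letters are whole molecules, is a power of $n$. Terms that were constants then contribute at first order, and the rank of the DMC no longer determines the capacity. In this paper we find the quantity that replaces it.

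\subsection{Motivation and Related Literature}

For a fixed DMC, Makur \cite{Makur} showed that the rate $(\mathrm{rank}-1)/2$ is achievable. Tang and Polyanskiy \cite{TP} proved the converse for strictly positive matrices and solved several families with zeros. Finite-blocklength refinements for a fixed channel appear in \cite{Feng1,Feng2}. For networks, \cite{LM} closes by asking about the dependence on the number of senders and about general combining functions. Some other combining functions are treated in \cite{LM2} for a fixed number of senders.

Growing alphabets have been studied mainly in DNA storage. Suppose that $n$ molecules of length $L=\beta\log n$ over $a$ symbols are sampled and read without noise, with $\beta\log a<1$. Shomorony and Heckel \cite[Section 7.3]{SH} conjectured that the pool stores about $\frac12(1-\beta\log a)a^L\log n$ nats, and this was proved in \cite{GSW1,TWG1}. For noisy reads, Gerzon, Shomorony, and Weinberger \cite{GSW2} gave an achievability bound with a log-determinant penalty in a restricted range of $\beta$. Their converse is the noiseless one, and they list deletions as an open direction. Further achievability results use concatenated codes \cite{TWG2} or low-complexity schemes for symmetric substitutions \cite{SWG}. We are not aware of a published converse that matches these noisy bounds.

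Our formula is written in terms of an \emph{overlap matrix}. Han and Niles-Weed \cite{HNW} and Liang and Han \cite{LH} used the spectrum of its normalized form to bound the $\chi^2$-divergence between a shuffled product measure and its i.i.d.\ counterpart. Our converse needs a comparison of this type that has the exact exponent on the determinant and is uniform in the channel. We obtain it by sharpening the Bayes-rule and anti-concentration argument of \cite{TP}.

\subsection{Notation}

Logarithms are natural unless a base is shown, and $n\ge16$ throughout. The letter $C$ and the symbol $O(\cdot)$ denote absolute constants unless stated otherwise. Let $[d]=\{1,\dots,d\}$ and $[z]_+=\max\{z,0\}$. For $B\in\R^d$ and $S\subseteq[d]$, let $B(S)=\sum_{i\in S}B_i$. We write $\e_x$ for a standard basis vector, $\one$ for the all-ones vector, $\|\cdot\|$ for the Euclidean or spectral norm, and $\preceq$ for the positive semidefinite order. A \emph{composition of $n$} is a vector of non-negative integers with sum $n$.

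\subsection{Formal Model}

Let $W(y|x)$ be a DMC with input alphabet $\X$ of size $q$ and any finite output alphabet. A uniformly distributed message is encoded, possibly at random, into $n$ letters. The letters pass independently through $W$, and the decoder sees the outputs in uniformly random order. Let $M^*(n,\epsilon)$ be the largest number of messages that can be sent with average error probability at most $\epsilon$.

In the \emph{sampled model} used for DNA storage, $K=\lceil\xi n\rceil$ letters are drawn from the codeword uniformly with replacement, and each draw passes independently through $W$. Here $\xi>0$ is fixed.

In a \emph{permutation multiple-access channel} (MAC), sender $i\in[d]$ has a finite alphabet $\X_i$ and an independent uniform message with $M_i\ge1$ values, and may use private randomness. In each slot, the input to $W$ is $\eta(x_1,\dots,x_d)$, where $\eta:\X_1\times\dots\times\X_d\to\X$ is onto. The PAMAC has $\X_i=\{0,\dots,p-1\}$ with $p\ge2$, $\eta=\sum_ix_i$, and $q=d(p-1)+1$. An error occurs if any message is decoded incorrectly. We call $\mathcal R\subseteq\R_+^d$ the \emph{capacity region to within $\Delta$} if both of the following hold:
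\begin{enumerate}
\item For every $B\in\mathcal R$, some code with maximal error probability at most $1/n$ satisfies $\sum_i[B_i-\log M_i]_+\le\Delta$.
\item For every code with average error probability at most $1/2$, some $B\in\mathcal R$ satisfies $\sum_i[\log M_i-B_i]_+\le\Delta$.
\end{enumerate}
Thus $\Delta$ bounds the total gap over all senders.

\subsection{Main Contributions}

\begin{itemize}
\item Theorem~\ref{thm:det} is our principal result. It determines $\log M^*(n,\epsilon)$ to within $O(q\log\log n)$ for every DMC and every blocklength.
\item Theorem~\ref{thm:adder} gives the capacity region of the PAMAC when $d$, $p$, and the noise vary with $n$. The noise need not be invertible.
\item Theorem~\ref{thm:general} gives the capacity region for every combining function under well-conditioned noise, again for any number of senders.
\item Theorem~\ref{thm:dna} gives the leading constant for short-molecule DNA storage with substitutions and deletions.
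\end{itemize}

\subsection{Outline}

Section~\ref{sec:results} states and discusses the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the two halves of Theorem~\ref{thm:det}. Section~\ref{sec:mac} proves Theorems~\ref{thm:adder} and~\ref{thm:general}, and Section~\ref{sec:dna} proves Theorem~\ref{thm:dna}. Auxiliary lemmas are in the appendix.

\section{Main Results and Discussion}\label{sec:results}

\subsection{Determinant Formula}

For a composition $t$ of $n$ indexed by $\X$, define the expected output counts and the posterior vectors
\begin{equation}
Q_t(y)=\sum_xt_xW(y|x),\quad[\phi_t(y)]_x=\frac{t_xW(y|x)}{Q_t(y)}.
\end{equation}
Outputs with $Q_t(y)=0$ are omitted from all sums. Define the \emph{overlap matrix}
\begin{equation}
G_t=\sum_yQ_t(y)\,\phi_t(y)\phi_t(y)^\tp,
\end{equation}
and let $D_t=\diag(t)$ and $\Lambda_t=D_t-G_t$. All three are positive semidefinite $q\times q$ matrices, and $G_t\one=t$. Finally, let
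\begin{align}
J(t)&=\frac12\log\frac{\det(I+G_t)\det(I+D_t)}{\det(I+\Lambda_t)},\\
\Gamma_n(W)&=\max_tJ(t)-\log n,
\end{align}
where the maximum is over compositions of $n$.

\begin{theorem}[Determinant Formula]\label{thm:det}
For every DMC $W$ with $q$ inputs, every $n\ge16$, and every $\epsilon\in[1/n,1)$,
\begin{align}
\log M^*(n,\epsilon)&\ge\Gamma_n(W)-Cq\log\log n,\\
\log M^*(n,\epsilon)&\le\Gamma_n(W)+Cq\log\log n+3\log\tfrac1{1-\epsilon}.
\end{align}
\end{theorem}

For any sequence of channels along which $\Gamma_n$ is much larger than $q\log\log n$, the theorem gives the capacity to first order, together with a strong converse.

The terms of the formula have the following meaning. If the letter counts were Poisson with means $t$, then $G_t$ would be the Fisher information for relative changes in $t$, and $\frac12\log\det(I+G_t)$ would count the distinguishable changes. The sender can do better by choosing the counts exactly. The Poisson counts have covariance $D_t$, of which $\Lambda_t$ remains after the outputs are seen, and the ratio of their regularized determinants measures the gain. The term $-\log n$ appears because the total count is fixed.

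For achievability, we sort the letters by frequency and encode digits as transfers between neighbors in this order. A linear statistic recovers the digits one at a time. For the converse, we compare the output law with a mixture of Poisson laws. The key step is an anti-concentration bound for sums of categorical vectors, proved by folding the Fourier torus onto a cube. It loses only a constant factor per dimension.

\subsection{Adder MACs with Many Senders}

Let $\bar Q(y)=\frac1q\sum_xW(y|x)$, and define
\begin{equation}
\delta=\min_{x,y}\frac{W(y|x)}{\bar Q(y)},\quad[A]_{x,x'}=\sum_y\frac{W(y|x)W(y|x')}{q\,\bar Q(y)}.
\end{equation}
The condition $\delta>0$ is the strict positivity assumed in \cite{LM}. The matrix $A$ equals $G_{\one}$. Its eigenvalues $1=\rho_1^2\ge\dots\ge\rho_q^2\ge0$ are the squared canonical correlations of $W$ under a uniform input.

\begin{theorem}[Many-Sender PAMAC]\label{thm:adder}
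Let $n\ge q=d(p-1)+1$ and $\delta>0$, and put
\begin{equation}
\Csum=\frac12\sum_{i=2}^q\log\Big(1+\frac nq\,\rho_i^2\Big).
\end{equation}
Then $\{B\in\R_+^d:B([d])\le\Csum\}$ is the capacity region of the PAMAC to within $Cq\log\big((\log n)/\delta\big)$.
\end{theorem}

For a fixed invertible channel, $\Csum=\frac{d(p-1)}2\log n+O_W(1)$, which recovers the region of \cite{LM}. Now take the symmetric noise $W(y|x)=(1-\delta)1\{x=y\}+\delta/q$, with $p$ and $\delta\in(0,1)$ fixed. Whenever $\log(n/d)/\log\log n\to\infty$, the sum-capacity is
\begin{equation}
(1+o(1))\,\frac{d(p-1)}2\log\frac nd .
\end{equation}
For $d=n^\alpha$ with $0<\alpha<1$, this is a fraction $1-\alpha$ of what the fixed-$d$ formula predicts. The converse allows the senders to cooperate fully, so independent encoding costs no more than the stated gap.

\subsection{General MACs with Many Senders}

For $S\subseteq[d]$, let $\mathcal H_S$ be the graph on $\X$ that joins two distinct values of $\eta$ whenever they are produced by tuples differing in a single coordinate $i\in S$. Let $r(S)$ be $q$ minus the number of connected components of $\mathcal H_S$.

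\begin{theorem}[Many-Sender General MAC]\label{thm:general}
Let $n\ge q$, $\delta>0$, and $\rho_q>0$. For every $d$ and $\eta$, the polymatroid
\begin{equation}
\Big\{B\in\R_+^d:B(S)\le\frac{r(S)}2\log\frac nq\ \text{ for all }S\subseteq[d]\Big\}
\end{equation}
is the capacity region to within $Cd+Cq\log\big((\log n)/(\delta\rho_q)\big)$.
\end{theorem}

For the adder, $r(S)=q-1$ for every non-empty $S$. If $\X$ is an abelian group, the $\X_i$ are subgroups, and $\eta$ is their sum, then $r(S)=q-q/|\sum_{i\in S}\X_i|$. Our code uses a separate forest for each binary digit of the histogram. Forests are linearly independent modulo $2$, so the digits can be decoded from the least significant upward with no guard digits between them.

\subsection{Short-Molecule DNA Storage}

Let the letters be strings of length $L$ over $a\ge2$ symbols. Each symbol is deleted independently with probability $\zeta\in[0,1)$, and each surviving symbol passes through a strictly positive invertible $a\times a$ channel $V$. By Sinkhorn's theorem \cite{Sinkhorn}, we can write $V(y|x)=u_x\tilde V(x,y)w_y$, where $u,w>0$ and $\tilde V$ is doubly stochastic. Define
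\begin{equation}
\gamma=\log(1-\zeta)+\frac1a\log\frac{(\det V)^2}{\prod_xu_x\prod_yw_y}.
\end{equation}
The fraction is the determinant of $D_t^{-1/2}G_tD_t^{-1/2}\preceq I$, formed for $V$ with the real weights $t_x=1/u_x$. Hence it is at most $1$, and $\gamma\le0$.

\begin{theorem}[Short-Molecule Capacity]\label{thm:dna}
Fix $V$, $\zeta$, and $\epsilon\in(0,1)$, and let $L/\log n\to\beta\in(0,\infty)$. In both the permutation model and the sampled model,
\begin{equation}
\lim_{n\to\infty}\frac{\log M^*(n,\epsilon)}{a^L\log n}=\frac12\big[1-\beta(\log a-\gamma)\big]_+.
\end{equation}
\end{theorem}

Setting $\gamma=0$ gives the expression conjectured in \cite{SH} for noiseless sampling. If $V$ is doubly stochastic and $\zeta=0$, then $\gamma/2=\frac1a\log|\det V|$ is the penalty in \cite{GSW2}. For the quaternary symmetric channel, the formula is the rate achieved in \cite{SWG}. The theorem shows that these rates are optimal when they are positive. For any other $V$, the weighted AM--GM inequality gives $\prod u_x\prod w_y\le\prod_y\sum_xV(y|x)<1$, so the true penalty is smaller than the determinant penalty.

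\section{Proof of Achievability Using Path Codes}\label{sec:ach}

The lower bound in Theorem~\ref{thm:det} follows from the next proposition, applied to a maximizer of $J$. The proof uses Lemmas~\ref{lem:parallel} and~\ref{lem:bernstein} from the appendix. The decoder is Babai's nearest-plane algorithm \cite{Babai}.

\begin{proposition}[Path Codes]\label{prop:path}
Let $t$ be a composition of $n$, with its support labeled so that $t_1\ge\dots\ge t_{q_0}\ge1$. There are positive integers $s_x,m_x$ for $x\in[q_0-1]$, with $s_x(m_x-1)\le t_{x+1}$ and
\begin{equation}\label{eq:count}
\sum_x\log m_x\ge J(t)-\log n-Cq\log\log n,
\end{equation}
such that the compositions
\begin{equation}\label{eq:codewords}
T=t+\sum_xs_x\ell_x(\e_{x+1}-\e_x),\quad0\le\ell_x<m_x,
\end{equation}
form a code with maximal error probability at most $1/n$. In the sampled model, the same holds with $\frac12\log\det(I+G_t)$ in place of $J(t)$ and with $C$ depending on $\xi$.
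\end{proposition}

\begin{proof}
Deleting unused letters does not change $J(t)$, so assume $q=q_0\le n$. We drop the subscript $t$ and put $h=4\log(2n)$.

\textbf{Encoder.} Start with a word of composition $t$. For each $x<q$, change $s_x\ell_x\le t_{x+1}\le t_x$ of the original letters $x$ to $x+1$. The result has composition \eqref{eq:codewords}, and $0\le T\le2t$.

\emph{Step 1: A linear statistic.} Let $Y_1,\dots,Y_n$ be the outputs before shuffling. The decoder can compute $\Phi=\sum_j\phi(Y_j)$. Given input $x$, the mean of $\phi(Y)$ is the probability vector $G\e_x/t_x$. Since $T\le2t$,
\begin{equation}
\E\Phi=GD^{-1}T,\quad\mathrm{Cov}(\Phi)\preceq2(G-GD^{-1}G).
\end{equation}
Put $N=I+2(G-GD^{-1}G)\succeq I$, and let
\begin{equation}
w_x=N^{-1/2}GD^{-1}(\e_{x+1}-\e_x),
\end{equation}
so that $\|w_x\|\le\sqrt2$. Then
\begin{equation}
N^{-1/2}(\Phi-t)=\sum_xs_x\ell_xw_x+\Xi,
\end{equation}
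where $\Xi=N^{-1/2}(\Phi-\E\Phi)$. For a fixed unit vector $\omega$, the variable $\omega^\tp\Xi$ is a sum of independent centered terms bounded by $2$, with total variance at most $1$. By Lemma~\ref{lem:bernstein}, $\P(|\omega^\tp\Xi|\ge h)\le n^{-2}$.

\emph{Step 2: Choosing and decoding the digits.} Let $F$ be the matrix with columns $t_{x+1}w_x$. The determinant $\det(I+F^\tp F)$ is the sum of the principal minors of $F^\tp F$, including the empty minor $1$. Hence the minor of some $E\subseteq[q-1]$ is at least $2^{-q}\det(I+F^\tp F)$.

Apply Gram--Schmidt to $(w_x)_{x\in E}$ in increasing order. This gives orthonormal vectors $\omega_x$ and lengths $g_x\in(0,\sqrt2]$, and the minor equals $\prod_{x\in E}(t_{x+1}g_x)^2$. Set $s_x=m_x=1$ for $x\notin E$. For $x\in E$, set
\begin{equation}
s_x=\Big\lceil\frac{2h}{g_x}\Big\rceil\le\frac{3h}{g_x},\quad m_x=1+\Big\lfloor\frac{t_{x+1}}{s_x}\Big\rfloor\ge\frac{t_{x+1}g_x}{3h}.
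\end{equation}
It follows that
\begin{equation}\label{eq:levels}
\prod_xm_x\ge(5h)^{-q}\det(I+F^\tp F)^{1/2}.
\end{equation}

The decoder treats $x\in E$ in decreasing order. It subtracts the contributions of the digits already found and projects onto $\omega_x$. If those digits are correct, it obtains $s_xg_x\ell_x+\omega_x^\tp\Xi$. Since $s_xg_x\ge2h$, rounding recovers $\ell_x$ when $|\omega_x^\tp\Xi|<h$. By the union bound, the error probability is at most $1/n$.

\emph{Step 3: Counting the codewords.} Let $H=GN^{-1}G$. Let $U$ be the $q\times q$ matrix whose columns are $\e_1$ and $\e_{x+1}-(t_{x+1}/t_x)\e_x$ for $x<q$. It is bidiagonal, with $\det U=1$ and $\|U\|\le2$. The matrix $U^\tp HU$ has $F^\tp F$ as its lower right block, and its upper left entry is at most $\|G\e_1\|^2\le n^2$. Therefore,
\begin{align}
(1+n^2)\det(I+F^\tp F)&\overset{(a)}\ge\det(I+U^\tp HU)\notag\\
&\overset{(b)}\ge4^{-q}\det(I+H)\notag\\
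&=4^{-q}\,\frac{\det(N+G^2)}{\det N}\notag\\
&\overset{(c)}\ge8^{-q}\,\frac{\det(I+G)^2}{\det N},\label{eq:chain}
\end{align}
where (a) is Fischer's inequality, (b) uses $I\succeq U^\tp U/4$, and (c) uses $N+G^2\succeq I+G^2\succeq(I+G)^2/2$. By Lemma~\ref{lem:parallel}, the last expression is at least $16^{-q}e^{2J(t)}$. With \eqref{eq:levels}, this proves \eqref{eq:count}.

\emph{Step 4: The sampled model.} Use $\Phi=\frac nK\sum_{j\le K}\phi(Y_j)$. It has the same mean as before and covariance at most $2G/\xi$. Take $N=\kappa^2(I+2G)$ with $\kappa=\max\{1,1/\xi\}$. The bounds on $w_x$ and $\Xi$ from Step 1 still hold, and so do \eqref{eq:levels} and \eqref{eq:chain}. The claim follows from $\det N\le(2\kappa^2)^q\det(I+G)$.
\end{proof}

\section{Converse Proof}\label{sec:conv}

We prove a slightly more general statement, which Section~\ref{sec:mac} also needs. With a single class, it is the upper bound in Theorem~\ref{thm:det}. The proof uses Lemmas~\ref{lem:overlap}, \ref{lem:cube}, and~\ref{lem:expdet}. Step 1 is a non-asymptotic form of the Laplace approximation for mixtures \cite{CB}, Step 2 begins with the Bayes-rule identity used in \cite{TP}, and Step 3 is a meta-converse \cite{PPV}.

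\begin{proposition}[Converse with Prescribed Totals]\label{prop:conv}
Suppose that $\X$ is partitioned into classes, and that letters in different classes have no output in common. Suppose also that every codeword has exactly $n_c\ge1$ letters in class $c$. Then a code with $M$ messages and average error probability at most $\epsilon$ satisfies
\begin{equation}
\log M\le J^*-\sum_c\log n_c+Cq\log\log n+3\log\tfrac1{1-\epsilon},
\end{equation}
where $J^*$ is the maximum of $J$ over compositions with these class totals.
\end{proposition}

\begin{proof}
For a fixed decoder, we may choose the best codeword for each message, so assume that the encoder is deterministic. Given the output histogram $Z$, the received word is uniform over its arrangements. We may therefore assume that the decoder sees only $Z$. Let $P_T$ be the law of $Z$ when the codeword has composition $T$. For $U\in\R_+^\X$, let $\Poi_U$ be the law of independent Poisson counts with means $Q_U(y)$. Put $\alpha=(1-\epsilon)/3$.

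Group the admissible compositions into \emph{cells}, according to their support and the values $\lfloor\log_2T_x\rfloor$. There are at most $(2+\log_2n)^q$ cells. Choose a representative $t$ of each cell. Let $R_t$ be the mixture of $\Poi_U$ over $U$ uniform on $\prod_x[0,4t_x]$.

In Steps 1 and 2, fix $T$ in the cell of $t$, so that $t/2\le T\le2t$. All vectors and matrices are restricted to the support of $T$, and $Q,\phi,G,D,\Lambda$ refer to $T$. Let $Y_1,\dots,Y_n$ be the independent outputs before shuffling.

\emph{Step 1: Comparing $\Poi_T$ with $R_t$.} Substitute $U_x=T_x(1+v_x)$, with $v$ in the cube $\mathcal K$ defined by $\|v\|_\infty\le\frac12$. Then $Q_U(y)=Q(y)(1+f(y))$, where $f(y)=v^\tp\phi(y)\in[-\frac12,\frac12]$. Since $\log(1+f)\ge f-f^2$ on this interval,
\begin{align}
\frac{\Poi_U(Z)}{\Poi_T(Z)}&=\prod_ye^{-Q(y)f(y)}(1+f(y))^{Z_y}\notag\\
&\ge\exp\Big(\sum_y(Z_y-Q(y))f(y)-v^\tp\hat Gv\Big),
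\end{align}
where $\hat G=\sum_j\phi(Y_j)\phi(Y_j)^\tp$. The first term in the exponent is linear in $v$. Averaging over $\pm v$ and using $\cosh\ge1$ removes it. The Jacobian of the substitution times the density of $U$ is at least $8^{-q}$, so Lemma~\ref{lem:cube} gives
\begin{equation}
\frac{R_t(Z)}{\Poi_T(Z)}\ge8^{-q}\int_{\mathcal K}e^{-v^\tp\hat Gv}dv\ge\frac{16^{-q}}{\det(I+\hat G)^{1/2}}.
\end{equation}
Since $\E\hat G=G$, Lemma~\ref{lem:expdet} and Markov's inequality show that, with $P_T$-probability at least $1-\alpha$,
\begin{equation}\label{eq:step1}
\frac{\Poi_T(Z)}{R_t(Z)}\le16^q\alpha^{-1/2}\det(I+G)^{1/2}.
\end{equation}

\emph{Step 2: Comparing $P_T$ with $\Poi_T$.} Consider an array of independent Poisson variables with means $T_xW(y|x)$. Let $T'$ and $Z'$ be its row and column sums. Then $Z'$ has law $\Poi_T$, and it has law $P_T$ given $T'=T$. By Bayes' rule,
\begin{equation}\label{eq:bayes}
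\frac{P_T(z)}{\Poi_T(z)}=\frac{\P(T'=T\mid Z'=z)}{\P(T'=T)}.
\end{equation}
Stirling's bound $m!\le e\sqrt m\,(m/e)^m$ shows that the denominator is at least $e^{-q}\det(I+D)^{-1/2}$.

Given $Z'=z$, the vector $T'$ is the histogram of independent labels, of which $z_y$ have law $\phi(y)$. Let $\psi_y(\theta)=\sum_x[\phi(y)]_xe^{\mathrm i\theta_x}$, and let each $\theta_x$ be independent and uniform on $[-\pi,\pi]$. By Fourier inversion, the numerator of \eqref{eq:bayes} is at most $\E_\theta\prod_y|\psi_y(\theta)|^{z_y}$.

We average this bound over $Z\sim P_T$. Fix $\theta$ and set $v_x=|\theta_x|/\pi$. Then
\begin{align}
\prod_j\E|\psi_{Y_j}(\theta)|&\overset{(a)}\le\exp\Big(-\tfrac12\sum_yQ(y)\big(1-|\psi_y(\theta)|^2\big)\Big)\notag\\
&=\exp\Big(-\tfrac12\sum_{x,x'}G_{x,x'}\big(1-\cos(\theta_x-\theta_{x'})\big)\Big)\notag\\
&\overset{(b)}\le\exp\Big(-\sum_{x,x'}G_{x,x'}(v_x-v_{x'})^2\Big)\notag\\
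&\overset{(c)}\le\exp(-v^\tp\Lambda v).
\end{align}
Here (a) uses $|\psi|\le1-\frac12(1-|\psi|^2)$ and $1-z\le e^{-z}$. Step (b) uses $\cos(\theta-\theta')\le\cos(|\theta|-|\theta'|)$ on $[-\pi,\pi]^2$ and $1-\cos(\pi z)\ge2z^2$ on $[-1,1]$. Step (c) follows from Lemma~\ref{lem:overlap}.

The folded vector $v$ is uniform on the unit cube, where $\|v\|^2\le q$. Extending the integral to the whole space gives
\begin{equation}
\E_\theta\,e^{-v^\tp\Lambda v}\le e^q\!\int e^{-v^\tp(I+\Lambda)v}dv\le\frac{(e\sqrt\pi)^q}{\det(I+\Lambda)^{1/2}}.
\end{equation}
By Markov's inequality, with $P_T$-probability at least $1-\alpha$,
\begin{equation}\label{eq:step2}
\frac{P_T(Z)}{\Poi_T(Z)}\le\frac{(e^2\sqrt\pi)^q}\alpha\Big(\frac{\det(I+D)}{\det(I+\Lambda)}\Big)^{1/2}.
\end{equation}

\emph{Step 3: Bounding the number of messages.} Let $\mathcal Z$ be the set of output histograms with class totals $n_c$. Every $P_T$ is supported on $\mathcal Z$. Under $R_t$, the class totals are independent mixed Poisson variables. A class with $q_c$ letters contains a letter with $t_x\ge n_c/q_c$. Integrating over that coordinate of $U$, and using $\int_0^\infty e^{-\lambda}\lambda^m/m!\,d\lambda=1$, we obtain
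\begin{equation}
R_t(\mathcal Z)\le\prod_c\frac{q_c}{4n_c}\le\frac{e^q}{\prod_cn_c}.
\end{equation}
By \eqref{eq:step1} and \eqref{eq:step2}, we have $P_T(Z)\le C^q\alpha^{-3/2}e^{J^*}R_t(Z)$ except with $P_T$-probability $2\alpha$. For each histogram, the probabilities of the decoder's decisions sum to at most $1$. Summing over the messages in each cell and then over cells gives
\begin{equation}
3\alpha=1-\epsilon\le2\alpha+\frac{C^qe^{J^*}}{\alpha^{3/2}M}\cdot\frac{(2+\log_2n)^qe^q}{\prod_cn_c}.
\end{equation}
Rearranging completes the proof.
\end{proof}

\section{Proofs of Capacity Regions}\label{sec:mac}

\begin{proof}[Proof of Theorem~\ref{thm:adder}]
We use $G_t=D_tW\diag(Q_t)^{-1}W^\tp D_t$ and
\begin{equation}\label{eq:AC}
\tfrac12\log\det\big(I+\tfrac nqA\big)=\Csum+\tfrac12\log\big(1+\tfrac nq\big).
\end{equation}
We also use that $\det(I+cDAD)=\det(I+cA^{1/2}D^2A^{1/2})$ is non-decreasing in the non-negative diagonal matrix $D$.

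\emph{Step 1: A balanced composition.} Let $t_0\ge\dots\ge t_{q-1}$ be a composition of $n$ with entries $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$. All entries lie in $[n/(2q),2n/q]$. Hence $Q_t\le2n\bar Q$ and $G_t\succeq\frac q{2n}D_tAD_t$, which gives $\det(I+G_t)\ge8^{-q}\det(I+\frac nqA)$. By \eqref{eq:AC} and Lemma~\ref{lem:overlap}(3),
\begin{equation}
J(t)-\log n\ge\Csum-O(q).
\end{equation}
Apply Proposition~\ref{prop:path} to $t$ in this order, and round each $m_x$ down to a power of $2$. The code then consists of at least $(\Csum-O(q\log\log n))/\log2$ freely chosen bits. Bit $b$ of the digit $\ell_x$ controls its own block of $2^bs_x$ slots, in which it switches the input of $W$ from $x$ to $x+1$.

\emph{Step 2: Distributing the bits.} We use the domain shifting and mixed-radix time sharing of \cite{LM}. Any bit can be given to any sender $i$. Indeed, every $x\le q-2$ can be written as $x'+x''$, with $0\le x'\le p-2$ and $0\le x''\le(d-1)(p-1)$. In the bit's block, sender $i$ transmits $x'$ plus the bit, while the others transmit constants with sum $x''$. In all remaining slots, every sender transmits a constant.

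Given $B$ in the simplex, hand $\lceil B_i/\log2\rceil$ bits to each sender in turn, until none remain. The total shortfall is at most $d+O(q\log\log n)$, and $d\le q$.

\emph{Step 3: Converse.} A MAC code is a point-to-point code with $\prod_iM_i$ messages. By Theorem~\ref{thm:det}, it suffices to show that $\Gamma_n(W)\le\Csum+O(q\log(2/\delta))$.

For any composition $t$, we have $Q_t\ge\delta n\bar Q$, so $G_t\preceq\frac q{\delta n}D_tAD_t$. Let $D'=\frac qnD_t+I$. Then $D'\succeq I$, and $\det D'\le2^q$ by the AM--GM inequality. Therefore,
\begin{align}
\det(I+G_t)&\le\det\big(I+\tfrac n{\delta q}D'AD'\big)\notag\\
&=(\det D')^2\det\big(D'^{-2}+\tfrac n{\delta q}A\big)\notag\\
&\le(4/\delta)^q\det\big(I+\tfrac nqA\big).
\end{align}
Combining this with \eqref{eq:AC} and the upper bound in Lemma~\ref{lem:overlap}(3) proves the claim.
\end{proof}

The next proof uses two facts from matroid theory. \emph{Rado's theorem} \cite{Rado} says that a finite family of subsets of a matroid has an independent system of distinct representatives if the union of any $j$ members has rank at least $j$. A theorem of Edmonds \cite{Edmonds} concerns a monotone submodular $f$ with $f(\emptyset)=0$ and a vector $b\in\R_+^d$. It says that the largest value of $B([d])$ subject to $0\le B\le b$ and $B(S)\le f(S)$ for all $S$ is $\min_S\{f(S)+b([d]\setminus S)\}$. Our decoder first recovers an integer combination of the messages, as in compute-and-forward \cite{NG}, and then decodes it level by level, as for multilevel lattice codes.

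\begin{proof}[Proof of Theorem~\ref{thm:general}]
The graph $\mathcal H_S$ is the union of the graphs $\mathcal H_{\{i\}}$ for $i\in S$, and $r(S)$ is its rank in the graphic matroid. Hence $r$ is monotone and submodular. Put
\begin{align}
h&=4\log(2n),&\sigma&=\rho_q^{-2}\sqrt{2(n/q)\log_2n},\notag\\
s&=\lceil2h\sigma\rceil,&m&=\lfloor\log_2(n/(qs))\rfloor.
\end{align}
Then $0\le\frac12\log\frac nq-m\log2\le C\log((\log n)/\rho_q)$. If $m\le0$, the trivial code meets the achievability claim, so assume $m\ge1$ in Steps 1 to 3.

\emph{Step 1: Encoders.} Given $B$ in the polymatroid, scale it down and round it down to obtain integers $b_i\ge0$ with $b(S)\le m\,r(S)$ for all $S$. This can be done with
\begin{equation}
\sum_i[B_i-b_i\log2]_+\le d+Cq\log((\log n)/\rho_q).
\end{equation}
Take the direct sum of $m$ copies of the graphic matroid, with a separate labeled edge for each sender $i$ and each edge of $\mathcal H_{\{i\}}$. Apply Rado's theorem to the family that contains the set of all edges labeled $i$ exactly $b_i$ times. We obtain forests $F_0,\dots,F_{m-1}$ that together have $b_i$ edges labeled $i$.

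Give each edge $\{x,x'\}$ of $F_\ell$ its own block of $2^\ell s$ slots. This uses at most $qs2^m\le n$ slots. In that block, the sender named by the label uses one message bit to select the value $x$ or $x'$, while the others transmit suitable constants. All remaining slots are constant. If $T^0$ is the composition when all bits are zero, then
\begin{equation}\label{eq:layers}
\frac{T-T^0}s=\sum_\ell2^\ell\sum_{\{x,x'\}\in F_\ell}(\text{bit})\cdot(\e_{x'}-\e_x).
\end{equation}

\emph{Step 2: Recovering most of $T$.} Let $g(y)=A^{-1}\phi_{\one}(y)$. Then $\|g(y)\|\le\rho_q^{-2}$ and $\sum_yW(y|x)g(y)=\e_x$. Thus $\hat T=\sum_jg(Y_j)$ is an unbiased estimate of $T$.

Let $\bar t_x$ be the number of slots that can take the value $x$. Then $T\le\bar t$ and $\sum_x\bar t_x\le2n$. For every message,
\begin{equation}
\mathrm{Var}(\hat T_x)\le\nu_x:=\sum_yQ_{\bar t}(y)[g(y)]_x^2,
\end{equation}
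and $\sum_x\nu_x\le2n\rho_q^{-4}$. Call $x$ \emph{bad} if $\nu_x>\sigma^2$, and \emph{good} otherwise. At most $q/\log_2n$ letters are bad. By Lemma~\ref{lem:bernstein}, with probability at least $1-1/n$ we have $|\hat T_x-T_x|<h\sigma\le s/2$ for all good $x$. Rounding then recovers the good coordinates of \eqref{eq:layers}.

\emph{Step 3: Recovering the bits.} Merge the bad letters into one vertex. From each $F_\ell$, remove at most $q/\log_2n$ edges so that the rest is still a forest after the merge. Fix the bits of the removed edges to zero. This costs at most $q$ bits in total and leaves the bounds of Step 2 valid.

The remaining incidence vectors of each forest, restricted to the good coordinates, are linearly independent modulo $2$. Reducing \eqref{eq:layers} modulo $2$ therefore gives the bits of $F_0$. The decoder subtracts their contribution, divides by $2$, and repeats.

\emph{Step 4: Converse.} Fix $S$. Fix the messages and randomness of the senders outside $S$ so that the conditional error probability is at most $1/2$. In each slot, the value of $\eta$ now stays in one component of $\mathcal H_S$, since the inputs in $S$ can be changed one at a time. The total count $n_c$ of each component is therefore fixed. Discard the components with $n_c=0$.

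Let $W'$ output its input with probability $1-\delta$, and the name of the input's component otherwise. Since $W(y|x)\ge\delta\bar Q(y)$, the decoder can simulate $W$ from $W'$. Apply Proposition~\ref{prop:conv} to $W'$, with the components as classes. The function $J$ is a sum over classes. Using $G_t\preceq D_t$ and Lemma~\ref{lem:overlap}(3), a class with $q_c$ letters contributes at most
\begin{equation}
\tfrac12\sum_{x\in c}\log(1+t_x)+\tfrac12\log(2n_c\delta^{-q_c})-\log n_c
\end{equation}
to $J(t)-\sum_c\log n_c$. Remove one letter from each class, using $1+t_x\le2n_c$. At most $r=r(S)$ letters remain, and by concavity they contribute at most $\frac r2\log(1+\frac nr)\le\frac r2\log\frac nq+q$. (They contribute nothing if $r=0$.) Hence, for all $S$,
\begin{equation}
\sum_{i\in S}\log M_i\le\frac{r(S)}2\log\frac nq+Cq\log\frac{\log n}\delta.
\end{equation}
Edmonds' theorem, applied with $b_i=\log M_i$, now gives the required point of the polymatroid.
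\end{proof}

\section{Proof of Short-Molecule Capacity}\label{sec:dna}

\begin{proof}[Proof of Theorem~\ref{thm:dna}]
Here $q=a^L$ and $\log n=\Theta(L)$, so the gaps in Theorem~\ref{thm:det} and Proposition~\ref{prop:path} are $o(qL)$. The $o(\cdot)$ terms may depend on the fixed parameters, but are uniform in $t$. Put
\begin{equation}
\bar u=\tfrac1a\sum_x\log u_x,\quad\bar w=\tfrac1a\sum_y\log w_y,
\end{equation}
and $\lambda=\frac1a\log|\det V|$. Then $\gamma=\log(1-\zeta)+2\lambda-\bar u-\bar w$.

For strings, let $u(x)=\prod_lu_{x_l}$ and $w(y)=\prod_lw_{y_l}$. Let $\mathcal T$ be the set of strings with $|\log u(x)-L\bar u|\le L^{2/3}$. By Chebyshev's inequality, all but $o(q)$ strings lie in $\mathcal T$, and all but $o(q)$ strings satisfy $w(y)=e^{L\bar w+o(L)}$. The singular values of $V^{\otimes L}$ are $L$-fold products of those of $V$. For the same reason, all but $o(q)$ of them equal $e^{L\lambda+o(L)}$.

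Let $Q_t^0$ and $G_t^0$ refer to the channel $V^{\otimes L}$ without deletions. The eigenvalues of $G_t^0$ are the squared singular values of
\begin{equation}\label{eq:product}
D_t\cdot V^{\otimes L}\cdot\diag(Q_t^0)^{-1/2}.
\end{equation}
We use the following consequence of the Courant--Fischer theorem. If all but $i$ singular values of one square matrix are at most $c$, and all but $j$ of another are at most $c'$, then all but $i+j$ singular values of their product are at most $cc'$. The same holds with ``at least'' in place of ``at most.''

\emph{Step 1: Removing the deletions.} Split the sum defining $G_t$ according to the output length. Outputs of length $L$ contribute exactly $(1-\zeta)^LG_t^0$. There are $o(q)$ outputs of length less than $L-\sqrt L$, so they contribute a matrix $E_t$ of rank $o(q)$. The event of at most $\sqrt L$ deletions is independent of the input and has probability $(1-\zeta)^Le^{o(L)}$. Conditioned on this event, the channel is a post-processing of $V^{\otimes L}$. By Lemma~\ref{lem:overlap}(2),
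\begin{equation}\label{eq:deletions}
(1-\zeta)^LG_t^0\preceq G_t\preceq(1-\zeta)^Le^{o(L)}G_t^0+E_t.
\end{equation}

\emph{Step 2: Achievability.} Assume that the claimed limit is positive. Since $\gamma\le0$, we have $n/q\to\infty$. Spread $t$ as evenly as possible over $\mathcal T$, so that its non-zero entries are $(1+o(1))n/q$. The columns of $\tilde V^{\otimes L}$ sum to $1$. Hence, for all but $o(q)$ strings $y$,
\begin{align}
Q_t^0(y)&=w(y)\sum_{x\in\mathcal T}t_xu(x)\tilde V^{\otimes L}(x,y)\notag\\
&\le\tfrac nq\,e^{L(\bar u+\bar w)+o(L)}.
\end{align}
By \eqref{eq:product} and \eqref{eq:deletions}, all but $o(q)$ eigenvalues of $G_t$ are at least $\frac nqe^{\gamma L-o(L)}$. Since $\Lambda_t\preceq D_t$,
\begin{equation}
J(t)\ge\tfrac12\log\det(I+G_t)\ge\tfrac q2\big(\log\tfrac nq+\gamma L\big)-o(qL).
\end{equation}
Proposition~\ref{prop:path} gives the lower bound in both models.

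\emph{Step 3: Upper-bounding $\det(I+G_t)$.} Fix $\alpha\in(0,1)$ and any composition $t$. Let $\tau\le n/(\alpha q)$ be the $\lceil\alpha q\rceil$th largest entry of $t$. If $\tau=0$, then $G_t$ has rank less than $\alpha q$, and \eqref{eq:upper} below is immediate.

Otherwise, for large $L$ the set $\mathcal A=\{x\in\mathcal T:t_x\ge\tau\}$ has at least $\alpha q/2$ elements. Let
\begin{equation}
f(y)=\sum_{x\in\mathcal A}\tilde V^{\otimes L}(x,y)\in(0,1].
\end{equation}
For uniform $y$, the mean of $f$ is at least $\alpha/2$. So $f\ge\alpha/4$ with probability at least $\alpha/4$. Because $\tilde V$ is strictly positive, changing one symbol of $y$ changes $\log f$ by at most a constant depending on $V$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} then gives $\mathrm{Var}(\log f)=O_V(L)$. Chebyshev's inequality first shows that $\E\log f\ge-O_{V,\alpha}(\sqrt L)$, and then that $f(y)\ge e^{-L^{2/3}}$ for all but $o(q)$ strings. Thus, for all but $o(q)$ strings $y$,
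\begin{equation}
Q_t^0(y)\ge\tau\,e^{L(\bar u+\bar w)-o(L)}.
\end{equation}
All but $\alpha q$ entries of $t$ are at most $\tau$. By \eqref{eq:product} and \eqref{eq:deletions}, all but $\alpha q+o(q)$ eigenvalues of $G_t$ are at most $\tau e^{\gamma L+o(L)}$. The others are at most $n$, so
\begin{align}
\log\det(I+G_t)\le{}&q\big[\log\tfrac nq+\gamma L\big]_+\notag\\
&+\alpha q\log(1+n)+o(qL).\label{eq:upper}
\end{align}

\emph{Step 4: Upper-bounding the remaining ratio.} On the support of $t$, let $A_t=D_t^{-1/2}G_tD_t^{-1/2}$. Since $G_t\preceq G_t^0$ and posteriors are probability vectors,
\begin{equation}
\tr A_t\le\sum_y\max_xV^{\otimes L}(y|x)=\Big(\sum_y\max_xV(y|x)\Big)^L.
\end{equation}
This is $o(q)$, because all entries of $V$ are less than $1$. Let $A_t'$ be the spectral part of $A_t$ with eigenvalues above $1/2$, and let $G'=D_t^{1/2}A_t'D_t^{1/2}$. Then $G'$ has rank $o(q)$ and norm at most $n$, and $\Lambda_t+G'\succeq D_t/2$. Therefore,
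\begin{align}
\det(I+D_t)&\le2^q\det(I+\Lambda_t+G')\notag\\
&\le2^q(1+n)^{o(q)}\det(I+\Lambda_t).
\end{align}
Combine this with \eqref{eq:upper} and Theorem~\ref{thm:det}, and let $\alpha\to0$ after $n\to\infty$. This proves the converse in the permutation model.

A code for the sampled model gives a permutation code of blocklength $K$, in which the encoder performs the sampling. Since $\log K=\log n+O_\xi(1)$, the same converse holds there.
\end{proof}

\section{Conclusion}

We showed that one determinant formula describes every noisy permutation channel to within $O(\log\log n)$ nats per input symbol of the alphabet. It gives first-order capacity results with polynomially many senders and for short DNA molecules with substitutions and deletions.

Three questions remain outside these results. First, the formula does not identify the leading term when the capacity is $O(q\log\log n)$. In particular, where the limit in Theorem~\ref{thm:dna} is zero, that theorem only shows that $\log M^*=o(a^L\log n)$. Second, our multi-sender results lose first-order precision when $\delta$, or $\rho_q$ in Theorem~\ref{thm:general}, is polynomially small in $n$. Third, Theorem~\ref{thm:det} applies to reads with a bounded number of insertions per symbol, but we have not evaluated $\Gamma_n$ for them.

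\appendices
\section{Auxiliary Results}

\begin{lemma}[Overlap Matrices]\label{lem:overlap}
Let $t$ be a composition of $n$, and omit the subscript $t$.
\begin{enumerate}
\item For every vector $v$,
\begin{align}
v^\tp\Lambda v&=\sum_y\min_c\sum_xt_xW(y|x)(v_x-c)^2\label{eq:var}\\
&=\tfrac12\sum_{x,x'}G_{x,x'}(v_x-v_{x'})^2.
\end{align}
\item Passing the output through a further channel can only decrease $G$ in the order $\preceq$.
\item The ratio $\det(I+D)/\det(I+\Lambda)$ is at least $n/q$. If $W(y|x)\ge\delta\mu(y)$ for a probability vector $\mu$, then it is at most $2n\delta^{-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda=\sum_yQ(y)(\diag\phi(y)-\phi(y)\phi(y)^\tp)$. So $v^\tp\Lambda v$ is a weighted sum of variances, and Part 1 states two standard expressions for a variance. Part 2 follows from \eqref{eq:var}, since the minimum of a sum is at least the sum of the minima.

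For Part 3, let $\Lambda^0=D-tt^\tp/n$, which is $\Lambda$ for a channel with one output. Part 2 gives $\Lambda\preceq\Lambda^0$. If $W\ge\delta\mu$, then \eqref{eq:var} gives $\Lambda\succeq\delta\Lambda^0$. Finally,
\begin{equation}
\frac{\det(I+\Lambda^0)}{\det(I+D)}=1-\frac1n\sum_x\frac{t_x^2}{1+t_x}=\frac1n\sum_x\frac{t_x}{1+t_x},
\end{equation}
and the last sum lies in $[1/2,q]$.
\end{proof}

\begin{lemma}[Parallel Sums]\label{lem:parallel}
If $G,\Lambda\succeq0$, $D=G+\Lambda$ is invertible, and $N=I+2(G-GD^{-1}G)$, then
\begin{equation}
\det N\le2^q\,\frac{\det(I+G)\det(I+\Lambda)}{\det(I+D)}.
\end{equation}
\end{lemma}

\begin{proof}
We use the parallel sum of Anderson and Duffin \cite{AD}. For $X,Y\succeq0$ with $X+Y$ invertible, completing the square gives
\begin{equation}
\min_{v_1+v_2=v}\big(v_1^\tp Xv_1+v_2^\tp Yv_2\big)=v^\tp X(X+Y)^{-1}Yv,
\end{equation}
and $X(X+Y)^{-1}Y=X-X(X+Y)^{-1}X$ is symmetric. The minimum for the pair $(I+G,I+\Lambda)$ is at least the sum of the minima for $(I,I)$ and $(G,\Lambda)$. Hence $(I+G)(2I+D)^{-1}(I+\Lambda)\succeq N/2$. Taking determinants proves the lemma.
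\end{proof}

\begin{lemma}[Gaussian Integral on a Cube]\label{lem:cube}
For every $q\times q$ matrix $H\succeq0$,
\begin{equation}
\int_{\|v\|_\infty\le1/2}e^{-v^\tp Hv}dv\ge2^{-q}\det(I+H)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a centered Gaussian vector with covariance $\frac12(I+H)^{-1}$. Replacing $H$ by $I+H$ shows that the integral is at least $\det(I+H)^{-1/2}\,\P(\|X\|_\infty\le\frac12)$. \v{S}id\'ak's inequality \cite{Sidak} states that this probability is at least $\prod_x\P(|X_x|\le\frac12)$. Each $X_x$ has variance at most $\frac12$, so each factor is at least $\mathrm{erf}(\frac12)>\frac12$.
\end{proof}

\begin{lemma}[Expected Determinant]\label{lem:expdet}
For independent bounded random vectors $\phi_j$,
\begin{equation}
\E\det\Big(I+\sum_j\phi_j\phi_j^\tp\Big)\le\det\Big(I+\sum_j\E\phi_j\phi_j^\tp\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a fixed positive definite $X$ and $Y=\E\phi\phi^\tp$,
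\begin{equation}
\E\det(X+\phi\phi^\tp)=\det X\cdot\big(1+\tr(X^{-1}Y)\big).
\end{equation}
This is at most $\det(X+Y)$, because $1+\tr Z\le\det(I+Z)$ for $Z\succeq0$. Apply this to one index $j$ at a time, conditioning on the others.
\end{proof}

\begin{lemma}[Bernstein Bound]\label{lem:bernstein}
Let $X$ be a sum of independent centered random variables, each bounded in absolute value by $2$, with $\mathrm{Var}(X)\le1$. Then $\P(|X|\ge4\log(2n))\le n^{-2}$.
\end{lemma}

\begin{proof}
Bernstein's inequality \cite[Section 2.8]{BLM} gives $\P(|X|\ge h)\le2\exp(-h^2/(2+4h/3))$. This is at most $2e^{-h/2}$ for $h\ge3$.
\end{proof}

\end{document}
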